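\documentstyle[aps]{revtex}
\begin{document}

\title{{\Large\bf Hexagonal Oscillations of the Upper Critical Field of
UPt$_3$ from Frozen Magnetic Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I calculate the basal-plane upper critical field of UPt$_3$ in
Ginzburg-Landau theory, for a two-component order parameter coupled to frozen
antiferromagnetic domains. Earlier theories of the sign change of the
hexagonal oscillations of $H_{c2}$ require the magnetic order to follow the
applied field, which neutron diffraction has not found. I remove this
assumption. For a random stack of the three domains, with arbitrary thickness
distribution and arbitrary non-zero populations, the phase boundary is
obtained in closed form to first order in the anisotropic gradient
coefficients. The error is bounded uniformly in the field and in the domain
statistics. The oscillations (i) are small, (ii) survive as $T\rightarrow T_c$
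in an infinite crystal, and (iii) reverse at the tetracritical field $H^*$,
whatever the domain size. A $30^\circ$ oscillation remains at $H^*$. For thick
domains the bulk transition line has a kink at $H^*$ for every direction of
the field in the plane.
\end{abstract}

\section{Introduction}

UPt$_3$ has two superconducting transitions in zero field, and three
superconducting phases that meet on the upper critical field line at a
tetracritical point $(T^*,H^*)$ \cite{joy02}. A standard interpretation uses
an order parameter $\eta=(\eta_1,\eta_2)$ from a two-dimensional
representation of $D_{6h}$, split by a weak symmetry breaking field (SBF)
\cite{hes89,sau94}. The usual candidate for the SBF is the in-plane
antiferromagnetic (AFM) order \cite{aep88}, which can form three domains.

Keller {\it et al.} \cite{kel94} found that $H_{c2}$ oscillates with a period
of $60^\circ$ when the field is turned in the basal plane. The oscillations
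(i) are at most about 2\% of $H_{c2}$, (ii) are still present close to $T_c$,
and (iii) have opposite signs on the two sides of $T^*$. Sauls \cite{sau96}
derived all three properties from a Ginzburg-Landau (GL) model in which the
staggered moment rotates so as to stay perpendicular to the field. Agterberg
and Walker \cite{agt95} instead fixed the moments to the lattice and let the
field populate only the most stable domain. Krotkov and Mineev \cite{kro02}
obtained six-fold oscillations from a trigonal distortion, but their sign
change again needs an SBF that turns with the field.

Lussier {\it et al.} \cite{lus96} tested these assumptions by neutron
diffraction. They saw neither rotation nor domain selection in fields of about
$3\,$T, whereas $H^*\simeq0.4\,$T, and they called for a calculation with
three fixed domains. Their conclusion about rotation has been debated
\cite{mor00,fak01,mor02}. One argument for weak pinning is that pinned moments
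would give $H_{c2}$ an orthorhombic anisotropy, which is not seen
\cite{mor02}.

In this paper I solve the fixed-domain problem for the free energy of
Ref.~\cite{sau96}, with domains stacked along the $c$ axis. The domains may be
smaller or larger than the magnetic length, and nucleation on the walls is
included. All three properties follow, and there is no orthorhombic anisotropy
even for unequal populations. The main result is
Eqs.~(\ref{main})--(\ref{rb}). Random fixed domains in UPt$_3$ have been
studied before in connection with the double transition \cite{gar98}, and
domains were recently invoked to explain cusps in the in-plane $H_{c2}$ of
twinned FeSe \cite{gri26}. I know of no earlier derivation of the sign change
with a frozen SBF.

\section{Fixed Moments without Gradient Coupling}

I first set up the problem and show which coupling is indispensable. Let
$\vec\sigma=(\sigma_z,\sigma_x)$ act on $\eta$, and let
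$\vec\nu(\varphi)=(\cos2\varphi,\sin2\varphi)$. Angles are measured from the
direction of $\eta$ favored in one of the domains. The three domains are then
described by the unit vectors $\vec n_j=\vec\nu(j\pi/3)$, $j=0,1,2$, which
form an equilateral triangle. A frozen pattern is a function $\vec n(\vec r)$
that takes these three values and does not depend on the field. In units of
the density of states, the quadratic part of the free energy density is
\begin{eqnarray}
{\cal F}&=&(T-T_0)|\eta|^2+\kappa_1(D_\alpha\eta_\beta)^*(D_\alpha\eta_\beta)
+\kappa_2|D_\alpha\eta_\alpha|^2
+\kappa_3(D_\alpha\eta_\beta)^*(D_\beta\eta_\alpha)+\kappa_4|D_z\eta|^2
\nonumber\\
&&-\tau\,\eta^\dagger(\vec n\cdot\vec\sigma)\eta
+\kappa\mu_\perp(D_\alpha\eta)^\dagger(\vec n\cdot\vec\sigma)(D_\alpha\eta)
+\kappa_4\mu_z(D_z\eta)^\dagger(\vec n\cdot\vec\sigma)(D_z\eta)\,.
\label{F}
\end{eqnarray}
Here $\vec D=-i\vec\nabla+2e\vec A/\hbar c$, Greek indices run over the basal
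plane, $\kappa_{23}=\kappa_2+\kappa_3$ and $\kappa=\kappa_1+\kappa_{23}/2$.
The second line is the SBF coupling of Refs.~\cite{sau94,sau96}. In their
notation $\tau=\epsilon m_s^2T_0>0$,
$\kappa\mu_\perp=\kappa_1\epsilon_\perp m_s^2$ and
$\mu_z=\epsilon_{||}m_s^2$. I keep $\kappa_{23}$, which is small in the $E_2$
model and was dropped in Ref.~\cite{sau96}. Define
\begin{equation}
b=\frac{|\kappa_{23}|}{4\kappa}\,,\quad
\mu=\frac{\mu_z+\mu_\perp}{2}\,,\quad
\omega=\frac{2eH}{\hbar c}\sqrt{\kappa\kappa_4}\,,\quad
\ell^2=\frac{\hbar c}{2eH}\sqrt{\frac{\kappa_4}{\kappa}}\,,\quad
\lambda=\frac{\tau}{\omega}\,.
\end{equation}

Let $\vec H$ lie in the plane at the angle $\vartheta_H$. Put
$\vartheta=\vartheta_H$ if $\kappa_{23}\ge0$, and
$\vartheta=\vartheta_H+\pi/2$ otherwise. Choose $\vec A$ in the plane and
linear in $z$, and expand $\eta$ in plane waves along the plane. The momentum
perpendicular to $\vec H$ fixes an orbit center $z_0$. The momentum along
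$\vec H$, in units of $\sqrt{\omega/\kappa}$, is denoted by $q$. If $\vec n$
depends only on $z$ the plane waves decouple. A normalized amplitude $f(x)$,
with $x=(z-z_0)/\ell$, has the energy $T-T_0+\omega Q_q[f]$, where
\begin{eqnarray}
Q_q[f]&=&\int dx\,\Big\{f'^\dagger(1+\mu_z\,\vec n\cdot\vec\sigma)f'
+(x^2+q^2)f^\dagger(1+\mu_\perp\vec n\cdot\vec\sigma)f
-\lambda f^\dagger(\vec n\cdot\vec\sigma)f\nonumber\\
&&\qquad+2b\,f^\dagger\big[(q^2-x^2)\vec\nu(\vartheta)
+2qx\,\vec\nu(\vartheta+\pi/4)\big]\cdot\vec\sigma f\Big\}\,.
\label{Q}
\end{eqnarray}
The upper critical field line is the limit of stability of the normal state,
\begin{equation}
T_c(H,\vartheta)=T_0-\omega\inf_{z_0,q,f}Q_q[f]\,.
\label{Tc}
\end{equation}

Without an SBF this line is isotropic \cite{bur85}. A single pinned domain
gives it a two-fold anisotropy \cite{hes89,agt95,ven16}. Three pinned domains
can restore a six-fold pattern, but the splitting $\tau$ alone cannot reverse
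it. To see this, set $\mu_z=\mu_\perp=0$ and $2b<1$, and take any
three-dimensional pattern that contains arbitrarily large balls of each
domain. The gradient terms do not involve $\vec n$, so they still decouple.
The last integrand in Eq.~(\ref{Q}) is at least $-2b(x^2+q^2)|f|^2$, and the
SBF energy is at least $-\tau|\eta|^2$. The oscillator ground state then gives
\begin{equation}
T_c(H,\vartheta)\le T_0+\tau-\omega\sqrt{1-2b}\,.
\end{equation}
Equality holds at $\vartheta=j\pi/3$, because there $\vec\nu=\vec n_j$ and one
state, deep inside domain $j$, saturates both bounds. The same directions are
therefore maxima at all fields. A sign change requires the gradient coupling
to the SBF.

\section{Frozen Domain Model}

From now on $\mu>0$. To first order this is the condition for a kink in the
model of Ref.~\cite{sau96}, whose branches $T_0\pm\tau-\omega(1\pm\mu)$ cross
at the field $H^*$ where $\mu\omega=\tau$. The reduced field and the expansion
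parameter are
\begin{equation}
h=\frac{H}{H^*}=\frac{\mu}{\lambda}\,,\qquad
\delta=\max\big(|\mu_z|,\,|\mu_\perp|+2b\big)\,.
\end{equation}
Note that $\mu+b\le\delta$. I do not assume that $\lambda$ is small, since it
diverges as $H\rightarrow0$.

\subsection{Domain structure of the AFM state}

Moreno and Sauls proposed that stacking faults pin the AFM domain walls
parallel to the basal plane \cite{mor00,mor02}. I adopt this geometry. An
infinite crystal is cut into slabs by planes normal to $\hat c$. The
thicknesses are drawn independently from any distribution with a positive
lower bound; equal thicknesses are allowed. Each slab independently receives a
label $j$ with probability $p_j>0$. The walls are sharp, and the faults affect
superconductivity only through $\vec n(z)$.

Only one property of this ensemble is needed. Any finite sequence of allowed
thicknesses, specified to any tolerance and carrying any labels, has positive
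probability. By the independence of disjoint blocks, almost every stack
contains all such sequences. Fix such a stack, and let $\Omega$ consist of its
translates and their limits on bounded intervals. The set $\Omega$ is compact
because the thicknesses are bounded below, and {\it it is closed under
arbitrary relabeling of the slabs}. For fixed $f$, $Q_q[f]$ is continuous on
$\Omega$. The infimum over $z_0$ in Eq.~(\ref{Tc}) is thus an infimum over
$\Omega$.

In particular, $T_c(H,\vartheta)$ does not depend on the $p_j$. It has exact
hexagonal symmetry, since turning $\vec H$ and $\eta$ through $60^\circ$ only
permutes the labels. The absence of orthorhombic anisotropy is therefore
compatible with pinned moments.

\subsection{Upper critical field}

Take $q=0$ and a trial state in the lowest Landau level, $f=\sqrt g\,\chi$,
where $g=e^{-x^2}/\sqrt\pi$ and $\chi$ is a constant unit spinor. Write
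$\vec s=\chi^\dagger\vec\sigma\chi$, which ranges over the unit disk, and
$\vec B=b\,\vec\nu(\vartheta)$. Since $f'=-xf$ and $\int x^2g\,dx=1/2$,
\begin{equation}
Q_0[f]=1-\vec s\cdot\Big(\lambda\sum_ia_i\,\vec n_{j_i}+\vec B\Big)\,,\qquad
a_i=\int_{{\rm slab}\ i}w\,dx\,,\qquad w=(1-2hx^2)\,g\,,
\label{LLL}
\end{equation}
where $j_i$ is the label of slab $i$. The weight $w$ is positive at the center
of the orbit, where the splitting dominates. It is negative in the wings,
where the gradient coupling dominates. Wherever the faults lie,
\begin{equation}
\sum_ia_i=1-h\,.
\label{sum}
\end{equation}

The labels can now be optimized slab by slab. For given $\vec s$, slabs with
$a_i\ge0$ take the label $j$ that maximizes $\vec n_j\cdot\vec s$. The others
take the label $k$ that minimizes it. By Eq.~(\ref{sum}), the two groups have
total weights $\pm[\sum|a_i|\pm(1-h)]/2$. The best position of the faults is
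therefore the one that maximizes $\sum|a_i|$, and the domain statistics enter
through a single number,
\begin{equation}
S(H)=\sup_{z_0}\sum_i|a_i|\,.
\end{equation}
With $P_\pm=[S\pm(1-h)]/2\ge0$, the minimum of Eq.~(\ref{LLL}) is
$1-\Phi_0(\vec B)$, where
\begin{equation}
\Phi_0(\vec B)=\max_{j\ne k}|\vec V_{jk}+\vec B|\,,\qquad
\vec V_{jk}=\lambda\,(P_+\vec n_j-P_-\vec n_k)\,.
\label{Phi}
\end{equation}

The six vectors $\vec V_{jk}$ have the same length,
$|\vec V|^2=\lambda^2[3S^2+(1-h)^2]/4$, so the maximum selects the largest
projection on $\vec\nu(\vartheta)$. Let
$c(\vartheta)=\max_j\vec n_j\cdot\vec\nu(\vartheta)$. This function has period
$\pi/3$ and equals $\cos2\vartheta$ for $|\vartheta|\le\pi/6$. Since
$-\vec\nu(\vartheta)=\vec\nu(\vartheta+\pi/2)$, the largest projection is
$\lambda[P_+c(\vartheta)+P_-c(\vartheta+\pi/6)]$. Introduce the even functions
$C_\pm(\vartheta)=c(\vartheta)\pm c(\vartheta+\pi/6)$. They satisfy
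$C_\pm(\vartheta+\pi/6)=\pm C_\pm(\vartheta)$, and
\begin{equation}
C_+=\sqrt3\cos(\pi/6-2\vartheta)\,,\qquad C_-=\sin(\pi/6-2\vartheta)\,,
\qquad 0\le\vartheta\le\pi/6\,.
\end{equation}
With $X=\omega\Phi_0$, the phase boundary is
\begin{eqnarray}
T_c(H,\vartheta)&=&T_0-\omega+X(H,\vartheta)+\omega\,r(H,\vartheta)\,,
\label{main}\\
X^2&=&\frac{\tau^2}{4}\big[3S^2+(1-h)^2\big]+b^2\omega^2
+\tau b\,\omega\,\big[S\,C_+(\vartheta)+(1-h)\,C_-(\vartheta)\big]\,.
\label{X}
\end{eqnarray}
The remainder $r$ contains all higher Landau levels and all $q\ne0$. In
Sec.~III\,D I prove that
\begin{eqnarray}
0\le r(H,\vartheta)&\le&41\,\delta^2\qquad\quad(\delta\le1/4)\,,\label{ra}\\
r(H,\vartheta)-r(H,\vartheta')&=&O(b\,\delta^{1/2})\qquad
(\delta\rightarrow0,\ \delta/\mu\ {\rm bounded})\,.\label{rb}
\end{eqnarray}
Both bounds are uniform in $H>0$, in the angles, and in the domain statistics.
Equation (\ref{rb}) ensures that an oscillation of order $b\omega$ is not
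masked by the remainder, even if $b\ll\mu^2$.

The number $S$ lies in a narrow range. The weight $w$ changes sign at
$\pm x_h$, with $x_h=(2h)^{-1/2}$. Placing a fault at $x_h$ gives
$S\ge\int_{-\infty}^{x_h}w-\int_{x_h}^\infty w=\int_{-x_h}^{x_h}w\equiv A(h)$.
Also $|\int w|\le S\le\int|w|$. Hence
\begin{equation}
\max\big(|1-h|,A\big)\le S\le2A+h-1\le1+h\,,\qquad
A=(1-h)\,{\rm erf}(x_h)+\sqrt{2h/\pi}\;e^{-1/(2h)}\,.
\label{S}
\end{equation}
At $H^*$, for example, $0.48<S<0.97$ for every stack.

{\it Sign change.} For $b>0$ the only term of Eq.~(\ref{X}) that distinguishes
the $a$ axis from the $a^*$ axis is the last one, and it does not contain $S$:
\begin{equation}
X^2(H,\vartheta)-X^2(H,\vartheta+\pi/6)
=2\tau b\,\omega\,\Big(1-\frac{H}{H^*}\Big)\,C_-(\vartheta)\,.
\label{rule}
\end{equation}
The function $C_-$ has the sign of $\cos6\vartheta$. The $\cos6\vartheta$
harmonic of $X$ is therefore positive below $H^*$ and negative above it, for
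every domain size. For the exact boundary, Eq.~(\ref{rb}) gives
\begin{equation}
T_c(H,0)-T_c(H,\pi/6)=b\,\omega\left[
\frac{\tau\,(1-h)}{X(H,0)+X(H,\pi/6)}+O(\delta^{1/2})\right].
\end{equation}
Since $X\le\tau(1+h+hb/\mu)$, this difference has the sign of $H^*-H$ outside
a window $|1-h|=O(\delta^{1/2})$.

The origin of the reversal is simple. The $\kappa_{23}$ term favors one
orientation of $\eta$ relative to the field, and superconductivity nucleates
where the local SBF comes closest to providing it. Well below $H^*$ each domain
orients $\eta$ along its own axis, and well above $H^*$ at $90^\circ$ to that
axis. For three axes $60^\circ$ apart, a turn by $90^\circ$ shifts the pattern
by half a period.

{\it Magnitude and behavior near $T_c$.} For $h\rightarrow0$, Eq.~(\ref{S})
shows that $P_-$ is exponentially small, so that
$X\simeq\tau(1-h)+b\omega\,c(\vartheta)$. To first order in $\delta$,
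\begin{equation}
H_{c2}(T,\vartheta)\simeq\frac{\hbar c}{2e}\,
\frac{T_0+\tau-T}{\sqrt{\kappa\kappa_4}}\,
\big[1-\mu+b\,c(\vartheta)\big]\,.
\end{equation}
The relative amplitude, half the peak-to-peak value, tends to the constant
$b/4=|\kappa_{23}|/16\kappa$. An amplitude below 2\% corresponds to
$|\kappa_{23}|/\kappa$ below about $0.3$. In the rotating-moment model the
oscillations disappear below an anisotropy field \cite{sau96}. No such field
occurs here.

{\it Wave form.} At $H^*$ the first-order boundary has period $30^\circ$. For
$b\ll\mu$ its peak-to-peak variation is
$(1-\sqrt3/2)\,b\omega\simeq0.13\,b\omega$, independently of $S$, compared
with $b\omega/2$ at low fields. Because $X$ is a maximum of smooth functions,
its cusps are minima on both sides of $H^*$. In Ref.~\cite{sau96} the wave
form is inverted at $T^*$, so that sharp minima become sharp maxima. A
measurement of the onset of superconductivity can thus distinguish the two
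mechanisms.

\subsection{Bulk transitions and typical regions}

Equation (\ref{main}) describes the first instability, which occurs in the
most favorable part of the crystal. The sign change is not peculiar to that
part.

Consider first very large domains, of any shape. The interior of domain $j$ is
described by Eq.~(\ref{LLL}) with a single slab. It becomes unstable at
$T_0-\omega+X_j+O(\delta^2\omega)$, where
\begin{equation}
X_j^2=\tau^2(1-h)^2+b^2\omega^2
+2\tau b\,\omega\,(1-h)\,\vec n_j\cdot\vec\nu(\vartheta)\,.
\label{Xj}
\end{equation}
Without the gradient coupling ($h=0$) this is the single-domain result of
Ref.~\cite{ven16}. The three values of $\vec n_j\cdot\vec\nu$ are
$(1,-\frac12,-\frac12)$ at $\vartheta=0$ and $(\frac12,\frac12,-1)$ at
$\vartheta=\pi/6$. For the highest, middle and lowest transition it follows
that, on both sides of $H^*$,
\begin{equation}
X^2(0)-X^2(\pi/6)=(1,\,-2,\,1)\;\tau b\,\omega\,(1-h)\,.
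\end{equation}
All three reverse at $H^*$. The cusps of the lowest transition are maxima, so
a resistive wave form will depend on which domains control the current.

Close to $H^*$ the highest bulk transition has
$X\simeq b\omega+\tau(1-h)\,c(\vartheta)$ for $h<1$, and
$X\simeq b\omega+\tau(h-1)\,c(\vartheta+\pi/6)$ for $h>1$. To first order its
slope therefore jumps by
\begin{equation}
\Delta\left(\frac{dT}{dH}\right)=\frac{\tau}{H^*}\,C_+(\vartheta)\,,\qquad
\frac32\le C_+\le\sqrt3\,.
\end{equation}
A single $X_j$ is smooth at $H^*$ for a generic field direction, but the
envelope has a kink in every direction, because nucleation moves to a
different domain. Kinks are observed along the different symmetry directions
of the plane \cite{tai90}, and Ref.~\cite{lus96} noted the difficulty of
reconciling this with fixed moments. The first instability itself has no kink
at $H^*$ in a stack of thick slabs. There $S\rightarrow\max(|1-h|,A)$, and
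nucleation on the walls precedes the bulk transition for $h$ below about $1.4$.

Next consider typical orbits in a stack with equal populations and finite mean
thickness. In the lowest Landau level, which is adequate for $\lambda\ll1$,
the orbit at $z_0$ has $X(z_0)=|\tau\sum_ia_i\vec n_{j_i}+b\omega\vec\nu|$. By
three-fold symmetry the averages of $X^2$ and $X^4$ over $z_0$ are isotropic.
The labels are independent, with $\langle\vec n\cdot\vec\nu\rangle=0$ and
$\langle(\vec n\cdot\vec\nu)^3\rangle=\frac14\cos6\vartheta$, so
\begin{equation}
\langle X^6\rangle={\rm const}+2(\tau b\,\omega)^3
\Big\langle\sum_ia_i^3\Big\rangle\cos6\vartheta\,.
\end{equation}
For thick slabs $\langle\sum a_i^3\rangle\rightarrow(1-h)^3$. For thin slabs
it is a small positive multiple of $\int w^3dx\propto1-h+h^2-5h^3/9$, which
has its only zero at $h\simeq1.42$. This measure of the anisotropy of typical
regions thus reverses in both limits.

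\subsection{Higher-order corrections at all fields}

It remains to prove Eqs.~(\ref{ra}) and (\ref{rb}). The trial state shows that
$r\ge0$. Ordinary perturbation theory does not give a uniform upper bound,
because at low fields the splitting $\tau$ exceeds the Landau level spacing.
Instead I use the positivity of the splitting term. For normalized $f$ write
$Q_0+\lambda=K+U+W$, with
\begin{eqnarray}
K[f]&=&\int\big(|f'|^2+x^2|f|^2\big)dx\,,\qquad
U[f]=\lambda\int f^\dagger(1-\vec n\cdot\vec\sigma)f\,dx\,,\nonumber\\
W[f]&=&\int\big[\mu_zf'^\dagger(\vec n\cdot\vec\sigma)f'
+x^2f^\dagger(\mu_\perp\vec n-2\vec B)\cdot\vec\sigma f\big]dx\,.
\end{eqnarray}
Then $0\le U[f]\le2\lambda\|f\|^2$, and the matrix elements of $W$ obey
$|W(f,\tilde f)|\le\delta\,K[f]^{1/2}K[\tilde f]^{1/2}$. Let
$G(\lambda)=\lambda-\Phi_0$ be the minimum of $U+W$ over $\Omega$ and over
normalized states of the lowest level. A uniform pattern with
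$\vec s=\vec n$ gives $G\le\mu+b\le\delta$. Assume $\delta\le1/4$.

{\it (a) Momentum along the field.} The integrand of $Q_q-Q_0$ is at least
$[(1-\delta)q^2-4b|qx|]\,|f|^2\ge-4b^2x^2|f|^2/(1-\delta)$. Since
$Q_0+\lambda\ge(1-\delta)K$,
\begin{equation}
Q_q+\lambda\ge\Big[1-\frac{4b^2}{(1-\delta)^2}\Big](Q_0+\lambda)\,.
\end{equation}
The infimum of $Q_0+\lambda$ is at most $1+G\le1+\delta$. Allowing $q\ne0$
therefore lowers the infimum by at most
$4b^2(1+\delta)/(1-\delta)^2\le9b^2$.

{\it (b) Higher Landau levels.} Write $f=f_0+f_1$, with $f_0$ in the lowest
level and $f_1$ orthogonal to that level. Put $y^2=K[f_1]\ge3\|f_1\|^2$. Then
\begin{eqnarray}
K[f]&=&1-\|f_1\|^2+y^2\ \ge\ 1+2y^2/3\,,\nonumber\\
W[f]&\ge&W[f_0]-2\delta y-\delta y^2\,,\\
U[f]&\ge&(1-t)\,U[f_0]-(1/t-1)\,U[f_1]\qquad(0<t<1)\,.\nonumber
\end{eqnarray}
The last line follows from the Cauchy-Schwarz inequality for the non-negative
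form $U$. Choose $t=4\lambda/(1+4\lambda)$. The term containing $U[f_1]$ then
costs at most $y^2/6$. The factor $1-t$ replaces $\lambda$ by
$\lambda'=\lambda/(1+4\lambda)$. The terms in $f_0$ sum to at least
$\|f_0\|^2G(\lambda')\ge G(\lambda')-\delta y^2/3$. Since
$1/2-4\delta/3\ge1/6$,
\begin{equation}
Q_0[f]+\lambda\ge1+G(\lambda')+y^2/6-2\delta y\,.
\label{step}
\end{equation}

{\it (c) Return from $\lambda'$ to $\lambda$.} Here $\lambda$ varies at fixed
$\mu_z$, $\mu_\perp$, $\vec B$ and $\ell$, and Eq.~(\ref{Phi}) holds with
$h=\mu/\lambda$. As a minimum of affine functions, $G$ is concave. Where it is
differentiable, $dG/d\lambda=\int g\,(1-\vec n\cdot\vec s)\,dx$, evaluated at
any minimizer. Use the minimizer of Sec.~III\,B, for which $\vec s$ is the
unit vector along $\vec V_{jk}+\vec B$. Let $E$ be the union of the slabs with
$a_i<0$, and let $m=\int_Eg\,dx$. Because $\int_Ew\,dx\le0$ and
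$\int x^4g\,dx=3/4$,
\begin{equation}
m\le2h\int_Ex^2g\,dx\le2h\sqrt{3m/4}\,,\qquad{\rm so}\qquad
m\le3h^2\le3\delta^2/\lambda^2\,.
\end{equation}
Also $P_+\le1$, since $w\le g$. Therefore
$|\vec V_{jk}+\vec B-\lambda\vec n_j|\le\lambda(1-P_++P_-)+b=\mu+b\le\delta$.
This implies $|\vec s-\vec n_j|\le2\delta/\lambda$, that is,
$1-\vec n_j\cdot\vec s\le2\delta^2/\lambda^2$. Hence
\begin{equation}
\frac{dG}{d\lambda}\le(1-\vec n_j\cdot\vec s)+2m\le\frac{8\delta^2}{\lambda^2}
\,,\qquad
G(\lambda)-G(\lambda')\le8\delta^2\Big(\frac1{\lambda'}-\frac1\lambda\Big)
=32\,\delta^2\,.
\end{equation}
Inserting this in Eq.~(\ref{step}) gives, for every pattern in $\Omega$,
\begin{equation}
Q_0[f]\ \ge\ 1-\Phi_0-32\delta^2+y^2/6-2\delta y\ \ge\ 1-\Phi_0-38\,\delta^2\,.
\label{low}
\end{equation}
Step (a) adds at most $9b^2\le9\delta^2/4$, which proves Eq.~(\ref{ra}). The
same steps for a single uniform pattern, with $m=0$ and
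$\vec V=(\lambda-\mu)\vec n_j$, give the error quoted above Eq.~(\ref{Xj}).

{\it (d) Angular dependence of the remainder.} Equation (\ref{rb}) is trivial
for $b=0$, and it follows from Eq.~(\ref{ra}) for $b\ge\delta^{3/2}$. Let
$0<b<\delta^{3/2}$ and $\delta\le1/12$. All implied constants below depend
only on the bound on $\delta/\mu$.

First, $|\vec V|$ is at least of order $\delta$. The function
$A=\int\max(w,0)\,dx$ decreases with $h$, and $A(3/2)>0.4$. Equation (\ref{S})
then gives $S\ge h/4$ for all $h$, so
$|\vec V|\ge\sqrt3\,\lambda S/2\ge\mu/5$.

Now regard $\Psi(\vec B)=1-\inf_{\Omega,f}Q_0$ as a function of the vector
$\vec B$. It is invariant under the six symmetries of the triangle
$\{\vec n_j\}$, since each can be undone by a real orthogonal transformation
of $f$ and a relabeling. By Eq.~(\ref{low}), with $\delta$ replaced by
$3\delta$, $\Psi=\Phi_0+O(\delta^2)$ throughout the disk of radius $\delta$.

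Let $\vec B_0$ be either $0$ or $b\vec\nu(\vartheta)$. Choose a pattern and a
state $f$ whose energy at $\vec B_0$ is within $b\delta$ of the infimum. The
state may be taken real, because $Q_0$ has real coefficients. Using it as a
trial state at any $\vec B'$ gives
\begin{equation}
\Psi(\vec B')\ge\Psi(\vec B_0)+\vec J\cdot(\vec B'-\vec B_0)-b\delta\,,\qquad
\vec J=2\int x^2f^\dagger\vec\sigma f\,dx\,.
\label{sub}
\end{equation}
For this state Eq.~(\ref{low}) forces $y=O(\delta)$. Thus
$\vec J=\vec s+O(\delta)$, where $\vec s$ is the unit vector that belongs to
the real spinor of $f_0$.

To locate $\vec s$, take $\vec B'=\vec B_0+\rho\vec s$ with $\rho=\delta/2$.
Equation (\ref{sub}) yields
$\Phi_0(\vec B')-\Phi_0(\vec B_0)\ge\rho-O(\delta^2)$. Let $\vec V_{jk}$
attain the maximum in $\Phi_0(\vec B')$. Put
$L=|\vec V_{jk}+\vec B_0|\le\Phi_0(\vec B_0)$, and let $\zeta$ be the angle
between $\vec V_{jk}+\vec B_0$ and $\vec s$. Then
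\begin{equation}
\frac{L\rho}{L+\rho}\,(1-\cos\zeta)\ \le\
L+\rho-|\vec V_{jk}+\vec B_0+\rho\vec s\,|\ \le\ O(\delta^2)\,.
\end{equation}
Both $L$ and $\rho$ are at least of order $\delta$, so
$\zeta=O(\delta^{1/2})$. Also $|\vec B_0|/|\vec V|=O(\delta^{1/2})$. Hence
$\vec J$ is within $O(\delta^{1/2})$ of one of the six unit vectors
$\hat V_{jk}$.

Finally let $\vec B=b\vec\nu(\vartheta)$. Equation (\ref{sub}) with
$\vec B_0=\vec B$ and $\vec B'=0$ bounds $\Psi(\vec B)-\Psi(0)$ from above.
With $\vec B_0=0$, and $\vec B'$ running over the images of $\vec B$ under the
six symmetries, it bounds the same difference from below. The symmetries
permute the $\hat V_{jk}$ transitively, so the bounds agree:
\begin{equation}
\Psi(\vec B)-\Psi(0)=\max_{j\ne k}\hat V_{jk}\cdot\vec B+O(b\,\delta^{1/2})\,.
\end{equation}
By Eq.~(\ref{Phi}), $\Phi_0(\vec B)-\Phi_0(0)$ equals the same maximum up to
$O(b^2/\delta)$. Step (a) contributes $O(b^2)$. Thus
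$r=\Psi(0)-\Phi_0(0)+O(b\,\delta^{1/2})$, which proves Eq.~(\ref{rb}).

Three limitations should be noted. First, the constant in Eq.~(\ref{ra}) is
crude. The bounds establish the expansion, but they do not certify its
numerical accuracy for $\mu\sim0.1$. I have not calculated the resistivity or
fitted the data of Ref.~\cite{kel94}.

Second, a finite crystal contains the optimal sequence of slabs only if that
sequence is short enough. For slabs of thickness $d$ in a crystal of thickness
$L_z$, a rough estimate is $\ell\lesssim d\ln(L_z/d)$. At $H^*$ one has
$(\hbar c/2eH)^{1/2}\simeq290\,$\AA, comparable to the AFM correlation length,
so the condition is met. It fails sufficiently close to $T_c$.

Third, symmetry allows two more in-plane gradient terms of order $m_s^2$ than
were kept in Ref.~\cite{sau96} and in Eq.~(\ref{F}). In domain $j$ they add
$-2x^2f^\dagger[\gamma\,\vec n_j\cdot\vec\nu(\vartheta)
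+\gamma'\vec\nu(-\vartheta-j\pi/3)\cdot\vec\sigma]f$ to the integrand of
$Q_0$. Away from $H^*$, and to linear order in $b$, $\gamma$ and $\gamma'$,
the angular part of the bulk transition temperature becomes
$\omega[\gamma+(b+\gamma')\,{\rm sgn}(1-h)]\,\vec n_j\cdot\vec\nu$. The bulk
sign change survives if $|\gamma|<|b+\gamma'|$.

In conclusion, the hexagonal oscillations of $H_{c2}$ and their reversal at
the tetracritical point do not require the magnetic order to respond to the
field. They follow from a frozen stack of domains, in which the site of
nucleation changes as the field is turned. To leading order the reversal field
is independent of the sizes and populations of the domains, and
Eq.~(\ref{X}) gives the full wave form in terms of one bounded function
$S(H)$.

\end{document}
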